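\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\thesection}{Part~\Roman{section}}
\renewcommand{\thesubsection}{\Roman{section}.\arabic{subsection}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem1}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{remarks*}{Remarks}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\R}{\mathrm{R}}
\newcommand{\sep}{\mathrm{sep}}
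\newcommand{\bark}{{\overline{k}}}

\title{Absolute rigidity of simple modules for algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G05; Secondary 12F15, 13E10}

\begin{document}

\begin{abstract}
Bate and Stewart proved that a simple module $V$ for an affine algebraic $k$-group becomes absolutely rigid over a certain finite purely inseparable extension of $k$. We determine when no extension is needed. In odd characteristic, $V$ is absolutely rigid if and only if the centre of its endomorphism ring is modular, in the sense of Sweedler, over its maximal separable subextension. We also determine the algebraic extensions of $k$ over which every simple module is rigid. In any characteristic $p>0$, all simple modules over $k$ are absolutely rigid if and only if $[k:k^p]\leq p^2$.

In characteristic $2$, modularity is sufficient but not necessary. We list the Loewy structures over $\bark$ which force absolute rigidity, and we show that any criterion for individual modules has to decide whether an arbitrary system of quadrics has a common zero.
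\end{abstract}

\maketitle

\section*{Introduction}

Fix an affine algebraic group scheme $G$ over a field $k$, and a simple $G$-module $V$. When $k$ is imperfect, the base change $V_E$ to an extension field $E$ need not be semisimple, and one would like to understand its Loewy structure. Following \cite{BS}, call a finite-dimensional module \emph{rigid} if each of its indecomposable summands has the same socle and radical series, and \emph{absolutely rigid} if it is rigid over every extension field. Let $k_V$ be the minimal field of definition of the Jacobson radical of $\End_G(V)_\bark$. Bate and Stewart prove that $k_V/k$ is purely inseparable and that $V_{k_V}$ is absolutely rigid; in particular $V_\bark$ is rigid \cite[Thm.~1]{BS}. They also give an example, over $\F_2(a,b,c,d)$, in which $V$ itself is not absolutely rigid. This leaves the question of which modules, which extensions and which ground fields can cause rigidity to fail.

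In characteristic $0$ every $V_E$ is semisimple, so we assume that $k$ has characteristic $p>0$. An extension $M/k$ is \emph{modular} if, for every $j\geq1$, the fields $M^{p^j}$ and $k$ are linearly disjoint over their intersection. A finite purely inseparable extension is modular if and only if it is a tensor product of simple extensions \cite{Swe68}. For $M/k$ algebraic, let $M_\sep$ be the separable closure of $k$ in $M$. Our main result is the following.

\begin{theorem1}\label{thm:main}
Let $G$ be an affine algebraic $k$-group, $V$ a simple $G$-module and $Z$ the centre of $\End_G(V)$.
\begin{enumerate}
\item If $Z/Z_\sep$ is modular, then $V$ is absolutely rigid. If $p\neq2$, the converse holds.
\item The module $V_E$ is rigid if $E/k$ is modular, or if $E/k$ is algebraic and $E/E_\sep$ is modular. Conversely, if $p\neq 2$ and $E/k$ is algebraic with $E/E_\sep$ not modular, then some simple module for some affine algebraic $k$-group is not rigid over $E$.
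\item For any $p$, all simple modules for all affine algebraic $k$-groups are absolutely rigid if and only if $[k:k^p]\leq p^2$.
\end{enumerate}
\end{theorem1}

\begin{remarks*}
(i) A perfect field containing $k$ is modular over $k$, so part (ii) contains the geometric rigidity theorem of \cite{BS}. It also applies to $k^{1/p^n}$ and to all simple algebraic extensions.

(ii) When $Z/Z_\sep$ is modular, we compute the Loewy layers of every $V_E$; see Theorem~\ref{thm:modular}. For odd $p$ we also find the least $n$ such that $V$ becomes absolutely rigid over $k^{1/p^n}$; see Corollary~\ref{cor:tower}. In general there is no smallest field over which $V$ becomes absolutely rigid (Remark~\ref{rem:noleast}).

(iii) For $G$ pseudo-split and pseudo-reductive, $\End_G(V)$ is a purely inseparable extension of $k$, described in \cite[Part~II]{BS} in terms of the high weight. For odd $p$, absolute rigidity of $V$ is exactly the modularity of that extension.
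\end{remarks*}

Each local factor of $Z_\bark$ has the form $\bark[x_1,\dots,x_n]/(x_1^{p^{e_1}},\dots,x_n^{p^{e_n}})$ for one partition $e_1\geq\dots\geq e_n\geq 1$, which we call the \emph{type} of $V$. It can be read off from the radical layers of $V_\bark$. Below, exponents in a partition denote repeated parts.

\begin{theorem1}\label{thm:types}
Let $\mathbf e$ be a partition. Every simple module of type $\mathbf e$, over every field of characteristic $p$, is absolutely rigid if and only if either
\begin{enumerate}
\item $p$ is odd and all parts of $\mathbf e$ are equal; or
\item $p=2$ and $\mathbf e$ is $(e^m,1^l)$, $(e+1,e^m)$ or $(3,2^m,1^l)$, with $e\geq1$ and $l,m\geq0$.
\end{enumerate}
In particular, the least dimension of a simple module which is not absolutely rigid is $p^3$ for odd $p$, and $64$ for $p=2$.
\end{theorem1}

There are non-modular extensions of type $(2,1)$, so the converse in Theorem~\ref{thm:main}(i) is false for $p=2$. We do not give a criterion for an individual module in this characteristic. The next theorem shows what such a criterion would have to contain.

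\begin{theorem1}\label{thm:quadrics}
Let $k_0$ be an algebraically closed field of characteristic $2$, and let $Q_1,\dots,Q_l$ be quadratic forms in $n\geq 1$ variables over $k_0$. There are a rational function field $k$ over $k_0$ and an explicit purely inseparable extension $K=k(x,y)$, of degree less than $256(n+l)^2$, with the following property. The simple $\R_{K/k}(\Gm)$-module $K$ is absolutely rigid if and only if the $Q_i$ have no common zero in $\mathbb P^{n-1}(k_0)$.
\end{theorem1}

The paper has two parts. \ref{parti} proves Theorem~\ref{thm:main}. As in \cite{BS}, the problem reduces to a tensor product $A$ of two fields. If one factor is modular, then $A$ has a free module of differentials and $A^p$ is a tensor product of the same kind, which allows an induction. If a factor is not modular and $p$ is odd, we choose the other so that $A$ acquires a cuspidal relation $z^p=(\text{unit})u^2$. Such a relation does no harm when $p=2$. \ref{partii} studies that case and proves Theorems~\ref{thm:types} and~\ref{thm:quadrics}.

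The closest earlier work on the algebraic side is that of Rasala \cite{Ras71}. For $K/k$ finite and purely inseparable, he shows that $K\otimes_kE$ is a truncated polynomial $E$-algebra when $E$ is large enough, and that $E=K$ suffices precisely when $K/k$ is modular. Here $E$ is arbitrary and need not be the residue field. The use of derivations in Proposition~\ref{prop:harper} goes back to Harper \cite{Har61}; see also \cite{Tyc88}. Recognising truncated polynomial algebras from the differentials of their Frobenius images is an idea of Pauer, for which see \cite{dBS}.

\section{Proof of Theorem \ref{thm:main}}\label{parti}

\subsection{Preliminaries}

\subsubsection{Hilbert polynomials}
For a commutative artinian local ring $(A,\m_A)$, put
\[H_A(t)=\sum_i \dim_{A/\m_A}(\m_A^i/\m_A^{i+1})\,t^i .\]
We write $[n]=1+t+\dots+t^{n-1}$. If $P$ is a non-zero palindromic polynomial, then $PQ$ is palindromic if and only if $Q$ is. Call an $A$-algebra $B$ \emph{inert} if it is flat and $B/\m_AB$ is a field. Call $A$ \emph{truncated} if it is isomorphic as a ring to $L[x_1,\dots,x_n]/(x_1^{q_1},\dots,x_n^{q_n})$, with $L$ a field and the $q_i$ powers of $p$. In that case $H_A=\prod[q_i]$.

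The following facts are standard; the first is due to Macaulay \cite[\S70]{Mac16}.

\begin{lemma}\label{lem:hilb}
\begin{enumerate}
\item If $A$ is Gorenstein, then it is rigid as an $A$-module if and only if $H_A$ is palindromic.
\item If $B$ is inert over $A$, then $H_B=H_A$.
\item Let $R$ be a regular local ring of dimension $n$, and let $f_1,\dots,f_n\in R$ have orders $d_1,\dots,d_n\geq 1$. If their initial forms have no non-trivial common zero over the algebraic closure of the residue field, then $H_{R/(f_1,\dots,f_n)}=\prod[d_i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\ell$ be the Loewy length. We have $\m_A^{\ell-i}\subseteq\Ann(\m_A^i)$, and by duality the right-hand side has the same length as $A/\m_A^i$. The lengths agree for all $i$ exactly when $H_A$ is palindromic. Part (ii) is immediate from flatness. In (iii) the initial forms are a regular sequence, so they generate the ideal of initial forms \cite{VV78}.
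\end{proof}

If $K/k$ is finite, then $K\otimes_kE$ is a Frobenius $E$-algebra, so part (i) applies to its local factors. Most of our non-rigid examples come from the next lemma.

\begin{lemma}\label{lem:cusp}
Let $B$ be an artinian local ring of length $r$ with maximal ideal $uB$. Let $h\in uB$, and let $s\leq r$ be maximal with $h\in u^sB$. For $q\geq1$, the Gorenstein local ring $A=B[z]/(z^q-h)$ fails to be rigid if and only if $s<q$ and $s\nmid r$.
\end{lemma}

\begin{proof}
We have $A=\bigoplus_{j<q}Bz^j$. If $s\geq q$ or $h=0$, then $\m_A^d$ is the $B$-span of the $u^iz^j$ with $j<q$ and $i+j\geq d$, so $H_A=[q][r]$.

Now let $s<\min(q,r)$, so that $z^q$ is a unit multiple of $u^s$. For $j<q$, give $u^iz^j$ the weight $i+(q-s)\lfloor i/s\rfloor+j$. Let $I_d$ be the $B$-span of the monomials of weight at least $d$. Trading factors $u^s$ for $z^q$ shows that $I_d\subseteq\m_A^d$. Multiplication by $u$ or by $z$ sends $I_d$ into $I_{d+1}$, so $I_d=\m_A^d$. Hence
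\[H_A=[q]\sum_{i<r}t^{\,i+(q-s)\lfloor i/s\rfloor}.\]
The exponents in the sum form at least two runs of consecutive integers, separated by equal gaps. All runs except possibly the last have length $s$. So the sum is palindromic exactly when $s\mid r$.
\end{proof}

\subsubsection{Reduction to the centre}
The following reduction comes from \cite[\S I.2]{BS}. We give a short proof of the form we need.

\begin{prop}\label{prop:centre}
Let $V$ and $Z$ be as in Theorem~\ref{thm:main}. Each indecomposable summand $U$ of $V_E$ is a free module over a local factor $A$ of $Z_E$, every local factor occurs, and
\[\Rad^iU=\m_A^iU,\qquad \Soc^iU=\Ann_A(\m_A^i)U.\]
In particular, $V_E$ is rigid if and only if every local factor of $Z_E$ is rigid.
\end{prop}

\begin{proof}
The module $V$ is finite-dimensional. Let $\Lambda$ be the image of the dual algebra $k[G]^*$ in $\End_k(V)$. The $G_E$-submodules of $V_E$ are its $\Lambda_E$-submodules. By the double centraliser theorem, $\Lambda$ is a central simple $Z$-algebra. So $\Lambda\otimes_Z(Z_E/\Jac Z_E)$ is semisimple, whence $\Jac\Lambda_E=(\Jac Z_E)\Lambda_E$. Since $V_E=V\otimes_ZZ_E$ is free over $Z_E$, the summand $U$ is projective, hence free, over a single local factor. The assertions follow.
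\end{proof}

Write $Z_\sep\otimes_kE=\prod E_\nu$ as a product of fields. The local factors of $Z_E$ are the rings $Z\otimes_{Z_\sep}E_\nu$. If $E$ contains $Z_\sep$, then $E$ is one of the $E_\nu$. Let us call a finite purely inseparable extension $K/k$ \emph{absolutely rigid} if $K\otimes_kE$ is rigid for all fields $E/k$. Then
\begin{equation}\label{eq:reduce}
V\text{ is absolutely rigid}\iff Z/Z_\sep\text{ is absolutely rigid}.
\end{equation}
Every finite extension $K/k$ occurs as $Z$. Indeed, the Weil restriction $G=\R_{K/k}(\Gm)$ acts on $V=K$ by multiplication and $G(k)=K^\times$, so $V$ is simple with $\End_G(V)=K$.

\subsubsection{Differentials}
We write $\Omega_A$ for the K\"ahler differentials of $A$ over $\F_p$, and use the following facts freely; see \cite[\S\S25--26]{Mat86}. A subset $C$ of a field $F$ is $p$-independent if and only if the $dc$, $c\in C$, are linearly independent. An element $b$ lies in $F^p(C)$ if and only if $db$ lies in their span. If $a\in F\setminus F^p$ and $F'=F(x)$ with $x^q=a$, where $q>1$ is a power of $p$, then $[F':F]=q$ and
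\begin{equation}\label{eq:omega}
\Omega_{F'}=\bigl((\Omega_F/F\,da)\otimes_FF'\bigr)\oplus F'\,dx.
\end{equation}
Finally, $[F:F^p]$ is unchanged by finite extensions.

\begin{lemma}\label{lem:coeff}
Let $S\supseteq S_0\supseteq S^p$ be rings of characteristic $p$, and let $C\subseteq S$. Suppose that the monomials $c^\alpha$ in $C$, with all exponents less than $p$, form an $S_0$-basis of $S$. Let $I\subseteq S$ be an additive subgroup which is stable under the partial derivatives $\partial_c$ and under multiplication by $c$, for all $c\in C$. If $\sum f_\alpha c^\alpha\in I$ with $f_\alpha\in S_0$, then every $f_\alpha$ lies in $I$.
\end{lemma}

\begin{proof}
Take $\alpha$ of maximal total degree with $f_\alpha\neq0$. Applying $\partial^\alpha$ gives $\alpha!f_\alpha\in I$, so $f_\alpha\in I$. Subtract $f_\alpha c^\alpha$ and repeat.
\end{proof}

\subsubsection{Modular extensions}
For any extension $M/k$, put $M_j=\{x\in M\mid x^{p^j}\in k\}$. Call $M/k$ \emph{$1$-modular} if $M^p$ and $k$ are linearly disjoint over their intersection $M_1^p$.

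\begin{lemma}\label{lem:iterate}
The extension $M/k$ is modular if and only if $M/M_j$ is $1$-modular for all $j\geq0$.
\end{lemma}

\begin{proof}
Put $k_i=k\cap M^{p^i}$, and suppose that $M/k$ is $1$-modular. For $i\geq 1$, the multiplication map factors as
\[M^{p^i}\otimes_{k_i}k=(M^{p^i}\otimes_{k_i}k_1)\otimes_{k_1}k\longrightarrow M^p\otimes_{k_1}k\hookrightarrow M.\]
It is therefore injective if and only if $M^{p^i}\otimes_{k_i}k_1\to M^p$ is. Frobenius identifies $M/M_1$ with $M^p/k_1$. So the $i$th disjointness condition for $M/k$ is equivalent to the $(i-1)$st for $M/M_1$. Now iterate.
\end{proof}

\subsection{Frobenius images of tensor products}

\begin{prop}\label{prop:harper}
Let $A$ be an artinian local ring of characteristic $p$ and embedding dimension $n$, and suppose that $\Omega_A$ is free. Then
\[H_A(t)=[p]^n\,H_{A^p}(t^p).\]
Moreover, if $A^p$ is truncated then so is $A$.
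\end{prop}

\begin{proof}
By Cohen's theorem $A=R/I$, where $R=L[x_1,\dots,x_n]$ for a field $L$, the ideal $I$ is primary to $\n=(x_1,\dots,x_n)$, and $I\subseteq\n^2$. The module $\Omega_R$ is free. The kernel $N$ of the surjection $\Omega_R\otimes_RA\to\Omega_A$ is generated by $dI$, so lies in $\m_A(\Omega_R\otimes_RA)$. It is also a direct summand, since $\Omega_A$ is free. Hence $N=\m_AN$, and $N=0$. Thus $I$ is stable under all derivations of $R$.

Apply Lemma~\ref{lem:coeff} with $S=R$ and $S_0=R^p$, taking for $C$ the $x_i$ together with a $p$-basis of $L$. It shows that $I$ is generated by the $p$th powers of the elements of $J=\{f\in R\mid f^p\in I\}$. Frobenius induces an isomorphism $R/J\cong A^p$.

Let $A'$ be the quotient of $L[x_1^p,\dots,x_n^p]$ by the ideal generated by these same $p$th powers. Frobenius makes $A'$ inert over $R/J$, so $H_{A'}=H_{A^p}$. We have $A=\bigoplus A'x^\alpha$, summed over $0\leq\alpha_i<p$. Also $\m_A^d$ is the sum of the $\m_{A'}^jx^\alpha$ with $pj+|\alpha|\geq d$. This gives the formula.

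Suppose that $R/J$ is truncated, with variables $y_1,\dots,y_m$ and exponents $q_i>1$. Lift the $y_i$ to $R_\n$, and complete them to a regular system of parameters by elements $y_{m+1},\dots,y_n$ of $J$. Put $q_i=1$ for $i>m$. Then $JR_\n$ contains $(y_1^{q_1},\dots,y_n^{q_n})$, and the two ideals have the same colength, so they are equal. Hence $A=R_\n/(y_1^{pq_1},\dots,y_n^{pq_n})$ is truncated.
\end{proof}

\begin{prop}\label{prop:frob}
Let $M/k$ and $E/k$ be field extensions, at least one of them finite, and put $A=M\otimes_kE$. If $M/k$ is $1$-modular, then $\Omega_A$ is free and
\[A^p\cong M\otimes_{M_1}M_1E,\]
where the compositum is formed in $E^{1/p}$.
\end{prop}

\begin{proof}
Put $k_1=k\cap M^p$, and let $C$ be a $p$-basis of $k$ over $k_1$. By linear disjointness, $C$ is $p$-independent in $M$. A derivation on $A$ is a pair of derivations on $M$ and $E$ which agree on $k$. So $\Omega_A$ is the quotient of $(\Omega_M\otimes_MA)\oplus(\Omega_E\otimes_EA)$ by the elements $(db,-db)$ with $b\in k_1\cup C$. For $b\in k_1$ the first component vanishes, and these relations leave the free module
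\[(\Omega_M\otimes_MA)\oplus\bigl((\Omega_E/E\,dk_1)\otimes_EA\bigr).\]
The remaining relations form part of a basis of this module, because the $dc$, $c\in C$, form part of a basis of $\Omega_M$. Hence $\Omega_A$ is free.

Next, linear disjointness gives injections
\[M^p\otimes_{k_1}k_1E^p\hookrightarrow M^p\otimes_{k_1}E=(M^p\otimes_{k_1}k)\otimes_kE\hookrightarrow A.\]
The image is the subring generated by $M^p\otimes1$ and $1\otimes E^p$, which is $A^p$. Taking $p$th roots of the three fields on the left gives the isomorphism.
\end{proof}

The local factors of $A^p$ are the Frobenius images of those of $A$. Combining the two propositions with Lemma~\ref{lem:hilb}(i), we obtain:

\begin{cor}\label{cor:descent}
Let $M$, $E$ and $A$ be as above, and suppose that $M/M_i$ is $1$-modular for all $i<j$. Then $A^{p^j}\cong M\otimes_{M_j}M_jE$, and this ring is rigid if and only if $A$ is.
\end{cor}

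\begin{theorem}\label{thm:modular}
Let $M/k$ and $E/k$ be field extensions, at least one of them finite. If $M/k$ is modular, then every local factor of $M\otimes_kE$ is truncated, and hence rigid.

If moreover $M/k$ is finite and purely inseparable, then the number $n_j$ of exponents $q_i\geq p^j$ is given, for $j\geq1$, by
\[p^{n_j}=[M_j:M_{j-1}]\big/[M_jE:M_{j-1}E].\]
\end{theorem}

\begin{proof}
Put $A=M\otimes_kE$. By Lemma~\ref{lem:iterate} and Proposition~\ref{prop:frob}, every $A^{p^j}$ has a free module of differentials. For large $j$ the ring $A^{p^j}$ is a product of fields. The first statement follows from Proposition~\ref{prop:harper} by descending induction on $j$.

For the second, compute the length of $A^{p^j}$ in two ways. It equals $\prod_i\max(1,q_i/p^j)$, and by Corollary~\ref{cor:descent} it equals $[M:M_j]/[ME:M_jE]$. Now divide the value at $j-1$ by the value at $j$.
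\end{proof}

Let $K/k$ be finite and purely inseparable. Taking $M=\bark$, we recover the fact \cite{Ras71} that $K\otimes_k\bark$ is truncated, with exponents $p^{e_1}\geq\dots\geq p^{e_n}>1$, say. We call $(e_1,\dots,e_n)$ the \emph{type} of $K/k$, so that the type of $V$ is that of $Z/Z_\sep$. Computing the length of $(K\otimes_k\bark)^{p^j}$ shows that the type is characterised by
\begin{equation}\label{eq:type}
[kK^{p^j}:k]=\prod_ip^{\max(0,\,e_i-j)}\qquad(j\geq0).
\end{equation}
In particular, $K/k$ is generated by $n$ elements. If all the $e_i$ are equal, then counting degrees shows that $K$ is the tensor product of the corresponding simple extensions, so $K/k$ is modular.

\subsection{Non-rigid base changes}

\subsubsection{A normal form}
A failure of $1$-modularity can be reduced to a single relation between two differentials.

\begin{lemma}\label{lem:normal}
Let $M/k$ be purely inseparable and not $1$-modular. Then there is a finite purely inseparable extension $k'/k$ such that $M'=M\otimes_kk'$ is a field, and there are $b,c\in k'$ and $\phi\in M'\setminus k'$ with
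\[dc\neq0\quad\text{and}\quad db=\phi\,dc\qquad\text{in }\Omega_{M'}.\]
The elements $\phi,b,c$ are $p$-independent in $k'(\phi)$.
\end{lemma}

\begin{proof}
Let $C$ be maximal among subsets of $k$ which are $p$-independent in $M$. Then $k\subseteq M^p(C)$. Suppose that $k$ is stable under all the partial derivatives $\partial_c$ of $M^p(C)$. By Lemma~\ref{lem:coeff}, the monomials $c^\alpha$ then span $k$ over $k\cap M^p$. They are linearly independent over $M^p$, so $M/k$ is $1$-modular, a contradiction.

Hence there are $b\in k$ and $c\in C$ with $\phi:=\partial_cb\notin k$. Choose distinct $c_1,\dots,c_s\in C\setminus\{c\}$ with $b\in M^p(c,c_1,\dots,c_s)$, and put $k'=k(c_1^{1/p},\dots,c_s^{1/p})$. Then $M'$ is a field in which $c$ is not a $p$th power, and $db=\phi\,dc$ in $\Omega_{M'}$. As $M\cap k'=k$, we have $\phi\notin k'$.

Let $r>1$ be the degree of $\phi$ over $k'$, and put $a=\phi^r$. Thus $da$ is non-zero in $\Omega_{k'}$ and zero in $\Omega_{M'}$. Suppose that $\lambda\,da+\mu\,db+\nu\,dc=0$ in $\Omega_{k'}$. Mapping to $\Omega_{M'}$ gives $\mu\phi+\nu=0$, so $\mu=\nu=0$, and then $\lambda=0$. The last assertion now follows from \eqref{eq:omega}.
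\end{proof}

\begin{theorem}\label{thm:odd}
Let $p$ be odd, and let $M/k$ be purely inseparable and not modular. Then there is a finite purely inseparable extension $E/k$ such that $M\otimes_kE$ is not rigid.
\end{theorem}

\begin{proof}
Let $j$ be least such that $M/M_j$ is not $1$-modular. Every finite purely inseparable extension of $M_j$ has the form $M_jE$ with $E/k$ finite and purely inseparable. So by Corollary~\ref{cor:descent} we may assume that $j=0$. Apply Lemma~\ref{lem:normal}. Since $M\otimes_kE=M'\otimes_{k'}E$ for $E\supseteq k'$, we may also assume that $k'=k$.

Put $F=k(\phi)$ and $r=[F:k]$. Since $2c\notin M^p$, there is a sign $\epsilon=\pm1$ with $c+\epsilon\phi\notin M^p$. Set
\[\xi=c+\epsilon\phi,\qquad \eta=b+\tfrac{\epsilon}{2}\phi^2,\qquad E=F(\xi^{1/p},\eta^{1/p}).\]
The elements $\phi,\xi,\eta$ are $p$-independent in $F$, so $[E:F]=p^2$. We have $M\otimes_kF=M[u]/(u^r)$, where $u=1\otimes\phi-\phi\otimes1$. Therefore
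\[M\otimes_kE=B[y]\big/\bigl(y^p-\eta-\epsilon\phi u-\tfrac\epsilon2u^2\bigr),\qquad B=M[u,x]/(u^r,\;x^p-\xi-\epsilon u).\]
As $\xi\notin M^p$, the ring $B$ is local of length $r$, with maximal ideal $uB$.

In $\Omega_M$ we have $d\eta=\phi\,dc+\epsilon\phi\,d\phi=\phi\,d\xi$. Hence $\eta=g(\xi)$ for a polynomial $g(X)=\sum g_i^pX^i$ with $g_i\in M$, and $g'(\xi)=\phi$. Differentiating again gives $d\phi=g''(\xi)\,d\xi$. So
\[0\neq dc=d\xi-\epsilon\,d\phi=(1-\epsilon g''(\xi))\,d\xi.\]
Replace $y$ by $z=y-\sum g_ix^i$. The defining relation becomes $z^p=h$, where
\[h=\eta+\epsilon\phi u+\tfrac\epsilon2u^2-g(\xi+\epsilon u)\equiv\tfrac\epsilon2\,(1-\epsilon g''(\xi))\,u^2\pmod{u^3}.\]
The coefficient of $u^2$ is non-zero, and $r\geq3$ is odd. Lemma~\ref{lem:cusp}, with $s=2$ and $q=p$, shows that $M\otimes_kE$ is not rigid.
\end{proof}

\subsubsection{Two examples}
In both examples, $a,b,c$ are $p$-independent elements of $k$. The first, for $(f,e)=(2,1)$, is Sweedler's non-modular extension \cite{Swe68}.

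\begin{example}\label{ex:A}
Let $f>e\geq1$ and $q=p^e$. Define $K=k(x,y)$ by
\[x^{p^f}=a,\qquad y^q=b+cx^q.\]
By \eqref{eq:omega}, we have $[K:k]=p^{f+e}$ and $c\notin K^p$. As $y^q\in k(x^q)$, the type is $(f,e)$, by \eqref{eq:type}. The elements $1,x^q,y^q$ of $K^p$ satisfy, up to scalars, just one linear relation over $k$. It is not defined over $k\cap K^p$, so $K/k$ is not modular.
\end{example}

\begin{example}\label{ex:B}
Let $p=2$, $e\geq2$, $f\geq e+2$ and $q=2^e$. Define $K=k(x,y)$ by
\[x^{2^f}=a,\qquad y^q=b+c^2X+cX^2,\qquad\text{where }X=x^{2^{f-2}}.\]
As before, $K/k$ has type $(f,e)$. Put $S=a^{1/4}$ and $E=k\bigl(S,(c+S)^{1/q},(b+S^3)^{1/q}\bigr)$. The elements $S$, $c+S$, $b+S^3$ are $2$-independent in $k(S)$, so $S\notin E^2$. Hence $B=k(x)\otimes_kE$ has length $4$, and its maximal ideal is generated by $u=X+S$. The element
\[b+c^2X+cX^2+u^3=(b+S^3)+(c+S)^2X+(c+S)X^2+X^3\]
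is a $q$th power in $B$. So $K\otimes_kE\cong B[z]/(z^q-u^3)$, which is not rigid by Lemma~\ref{lem:cusp}.
\end{example}

\subsubsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from \eqref{eq:reduce} and Theorems~\ref{thm:modular} and~\ref{thm:odd}.

For (ii), if $E/k$ is modular then we apply Theorem~\ref{thm:modular} to $Z\otimes_kE$ and use Proposition~\ref{prop:centre}. If $E/k$ is algebraic, then $Z\otimes_kE_\sep$ is a product of finite field extensions of $E_\sep$. So the same argument applies when $E/E_\sep$ is modular.

Suppose that $p$ is odd and $E/E_\sep$ is not modular. Theorem~\ref{thm:odd} gives a finite extension $K'/E_\sep$ with $K'\otimes_{E_\sep}E$ not rigid. Write $K'=K\otimes_FE_\sep$, with $F/k$ a finite subextension of $E_\sep/k$ and $K/F$ a finite field extension. Then $K\otimes_FE=K'\otimes_{E_\sep}E$ is a direct factor of $K\otimes_kE$. So the simple $\R_{K/k}(\Gm)$-module $K$ is not rigid over $E$.

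For (iii), suppose that $Z/Z_\sep$ is not modular. By Lemmas~\ref{lem:iterate} and~\ref{lem:normal}, some finite extension of $k$ contains three $p$-independent elements, so $[k:k^p]\geq p^3$. (This implication is well known.) Thus (i) applies to every $V$ if $[k:k^p]\leq p^2$. If $[k:k^p]\geq p^3$, a simple module which is not absolutely rigid is supplied by Example~\ref{ex:A} and part (i) when $p$ is odd, and by Example~\ref{ex:B} when $p=2$.
\end{proof}

\begin{cor}\label{cor:tower}
Let $p$ be odd and $n\geq0$. Then $V_{k^{1/p^n}}$ is absolutely rigid if and only if $Z_\sep Z^{p^n}/Z_\sep$ is modular.
\end{cor}

\begin{proof}
We have $Z_\sep\otimes_kk^{1/p^n}=Z_\sep^{1/p^n}$. Arguing as for \eqref{eq:reduce}, we may therefore replace $k$ by $Z_\sep$ and ask whether $Z\otimes_kE$ is rigid for all $E\supseteq k^{1/p^n}$. For such $E$ and $i<n$, the extension $E/E_i$ is $1$-modular, because $E_i=k^{1/p^i}\subseteq E^p$. By Corollary~\ref{cor:descent}, the ring $Z\otimes_kE$ is rigid if and only if
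\[E\otimes_{k^{1/p^n}}k^{1/p^n}Z\cong E^{p^n}\otimes_kkZ^{p^n}\]
is. Every extension of $k$ occurs as $E^{p^n}$, so Theorems~\ref{thm:modular} and~\ref{thm:odd} finish the proof.
\end{proof}

\begin{remark}\label{rem:noleast}
Take $p$ odd and $(f,e)=(2,1)$ in Example~\ref{ex:A}. Over $k(c^{1/p})$, the algebra $K$ becomes the tensor product of the simple extensions generated by $x$ and $y-c^{1/p}x$. Over $k(b^{1/p})$, the same holds with $x$ and $(y-b^{1/p})/x$. So $V=K$ becomes absolutely rigid over both of these fields, but not over their intersection $k$.
\end{remark}

\section{Characteristic two}\label{partii}

\begin{center}\framebox{From now on $p=2$, except where stated otherwise.}\end{center}

\subsection{Adjoining square roots}

Call an artinian local ring $B$ \emph{geometrically truncated} if it has a coefficient field $L$ such that $B\otimes_L\overline L$ is truncated.

\begin{lemma}\label{lem:sqrt}
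Let $B$ be an artinian local ring of characteristic $2$, and let $A=B[z_1,\dots,z_l]/(z_j^2-\gamma_j)$ with $\gamma_j\in B$.
\begin{enumerate}
\item We have $A\cong B'[z_1,\dots,z_m]/(z_j^2-h_j)$, with $B'$ inert over $B$ and all $h_j\in\m_B$.
\item If $B$ is geometrically truncated, then $H_A$ is palindromic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Reorder so that the residues of $\gamma_{m+1},\dots,\gamma_l$ form a maximal $2$-independent subfamily of the residues of the $\gamma_j$. Then $B'=B[z_{m+1},\dots,z_l]$ is inert over $B$. For $j\leq m$, there is $\theta_j\in B'$ with $h_j:=\gamma_j+\theta_j^2\in\m_{B'}$. Since $\theta_j^2\in B$, we have $h_j\in\m_B$. Replace $z_j$ by $z_j+\theta_j$.

(ii) By (i), $A$ is inert over $B[z_1,\dots,z_m]/(z_j^2-h_j)$. Using Lemma~\ref{lem:hilb}(ii) twice, we may assume that $A$ is this last ring and that
\[B=L[u_1,\dots,u_n]/(u_i^{q_i}),\qquad q_1\geq\dots\geq q_n\geq2,\]
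with $L$ algebraically closed. As $L$ is perfect, a linear change of the $z_j$ puts the linear parts of the $h_j$ in echelon form. A substitution $u_i\mapsto u_i+\sum_{j>i}\lambda_{ij}u_j$ is an automorphism of $B$. After relabelling the $z_j$, we may therefore assume that $h_i\equiv u_i\pmod{\m_B^2}$ for $i$ in some set $P$, and that the other $h_j$ lie in $\m_B^2$.

Lift the $h_j$ to $L[[u]]$. The ring $R=L[[u,z]]/(z_i^2-h_i\mid i\in P)$ is regular, with parameters the $z_j$ and the $u_i$ for $i\notin P$. The remaining relations defining $A$ have the following initial forms in $R$:
\[u_i^{q_i}\ \ (i\notin P),\qquad (z_i^2+\kappa_i)^{q_i}\ \ (i\in P),\qquad z_j^2+\kappa_j\ \ (j\notin P).\]
Here each $\kappa$ is a quadratic form in the $u_i$ with $i\notin P$. These forms have no non-trivial common zero, so Lemma~\ref{lem:hilb}(iii) applies.
\end{proof}

\begin{prop}\label{prop:sqrt}
Let $K/k$ be finite and purely inseparable, and put $K'=kK^2$. Then $K\otimes_kE$ is rigid in each of the following cases:
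\begin{enumerate}
\item $K'/k$ is modular;
\item $E$ contains $K'$;
\item $K'/k$ has type $(2,1^m)$.
\end{enumerate}
\end{prop}

\begin{proof}
A $2$-basis of $K/K'$ presents $K\otimes_kE$ over $B=K'\otimes_kE$ as in Lemma~\ref{lem:sqrt}. So it suffices to show that $B$ is geometrically truncated. In case (i), $B$ is truncated by Theorem~\ref{thm:modular}. In case (ii), $E$ is a coefficient field of $B$, and $K'\otimes_k\overline E$ is truncated by the same theorem.

In case (iii), the field $F=kK'^2$ has degree $2$ over $k$. If $F\otimes_kE$ is a field, then $B=K'\otimes_F(F\otimes_kE)$ is truncated, as $K'/F$ is modular. Otherwise $F\otimes_kE=E[u]/(u^2)$. Apply Lemma~\ref{lem:sqrt}(i) to this ring. By Cohen's theorem, an inert algebra over it has the form $L[u]/(u^2)$, so
\[B\cong L[u,z_1,z_2,\dots]/(u^2,\;z_j^2-\nu_ju),\qquad\nu_j\in L.\]
Over $\overline L$, a linear change of the $z_j$ gives $\nu_1\in\{0,1\}$ and $\nu_j=0$ for $j>1$. The resulting ring is truncated.
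\end{proof}

Case (ii) allows the field $k_V$ of \cite[Thm.~1]{BS} to be replaced by a proper subfield whenever $k_V\neq k$.

\begin{cor}
In characteristic $2$, every simple module $V$ becomes absolutely rigid over $k\,k_V^2$.
\end{cor}

\begin{proof}
The ideal $\Jac(Z_\bark)=Z_\bark\cap\Jac(\End_G(V)_\bark)$ is defined over $k_V$. So the residue fields of $Z_{k_V}$ are separable over $k_V$, and every $k$-conjugate of $Z$ lies in $k_Vk_s$, where $k_s$ is the separable closure of $k$. Let $E\supseteq k\,k_V^2$, and let $Z\otimes_{Z_\sep}E_\nu$ be a local factor of $Z_E$. The elements of $Z^2$ are both separable and purely inseparable over $E_\nu$, so lie in $E_\nu$. Now apply Proposition~\ref{prop:sqrt}(ii) to $Z/Z_\sep$.
\end{proof}

\subsection{Types which force absolute rigidity}

\begin{prop}\label{prop:almost}
Every extension $K/k$ of type $(e+1,e^{n-1})$, with $e,n\geq 1$, is absolutely rigid.
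\end{prop}

\begin{proof}
Put $q=2^e$ and $F=kK^q$. By \eqref{eq:type}, we have $[F:k]=2$ and $K=F[y_1,\dots,y_n]/(y_i^q-\gamma_i)$ with $\gamma_i\in F$. Let $A=K\otimes_kE$. If $F\otimes_kE$ is a field, then $A$ is rigid because $K/F$ is modular. Otherwise
\[A=E[y_1,\dots,y_n,u]/(u^2,\;y_i^q-\beta_i-\mu_iu),\qquad \beta_i,\mu_i\in E.\]
Put $\eta_i=\beta_i^{1/q}$ and $L=E(\eta_1,\dots,\eta_n)$.

We order the generators in the manner of Pickert \cite{Pic49}. Choose sets of indices $I_0\supseteq I_1\supseteq\dots\supseteq I_e=\emptyset$ such that the $\eta_i^{2^j}$ with $i\in I_j$ form a minimal generating set of $EL^{2^j}/E$. Then $[EL^{2^j}:EL^{2^{j+1}}]=2^{|I_j|}$. Renumber so that each $I_j$ is an initial segment, and put $r_i=2^j$ for the least $j$ with $i\notin I_j$. Then $\prod r_i=[L:E]$, and $\eta_i^{r_i}=P_i(\eta_1^{r_i},\dots,\eta_{i-1}^{r_i})$ for some polynomial $P_i$ over $E$. By counting dimensions, the elements
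\[w_i=y_i^{r_i}-P_i(y_1^{r_i},\dots,y_{i-1}^{r_i})\]
generate the kernel $\n$ of $E[y]\to L$. So they form a regular system of parameters of $E[y]_\n$.

Put $s_i=q/r_i$. Then $w_i^{s_i}$ lies in $E[y_1^q,\dots,y_n^q]$ and vanishes at $\eta$. Its image in $A$ is therefore $\nu_iu$ for some $\nu_i\in E$. Hence $A$ is a quotient of $E[y,u]/(u^2,\,w_i^{s_i}-\nu_iu)$. Both algebras have dimension $2q^n$, so they coincide.

If all the $\nu_i$ vanish, then $H_A=[2]\prod[s_i]$. Otherwise choose $i$ with $\nu_i\neq0$ and with $s_i$ maximal subject to this. Eliminating $u$ gives
\[A=E[y]_\n\big/\bigl(w_i^{2s_i},\ w_j^{s_j}-\nu_j\nu_i^{-1}w_i^{s_i}\ \ (j\neq i)\bigr).\]
The initial form of the $j$th relation is $w_j^{s_j}$ plus a scalar multiple of $w_i^{s_j}$. By Lemma~\ref{lem:hilb}(iii), $H_A$ is palindromic.
\end{proof}

We need two further non-rigid examples. In each of them $q=2^e$, the field $k$ is a rational function field over $\F_2$ in the listed variables, and the type is found from \eqref{eq:omega} and \eqref{eq:type}.

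\begin{example}[Type $(e+1,e+1,e)$, $e\geq2$]\label{ex:C}
Let $k=\F_2(a_1,a_2,b,c_1,c_2)$. Define $K=k(x_1,x_2,y)$ by
\[x_i^{2q}=a_i,\qquad y^q=b+c_1x_1^q+c_2x_2^q.\]
Put $S_i=a_i^{1/2}$, and let $E$ be generated over $k(S_1,S_2)$ by the $q$th roots of $c_1+S_2$, $c_2+S_1$ and $b+S_1S_2$. The $S_i$ remain $2$-independent in $E$. Hence $B=k(x_1,x_2)\otimes_kE$ is isomorphic to $L[u_1,u_2]/(u_1^2,u_2^2)$, where $L$ is a field and $u_i=x_i^q+S_i$. The element
\[y^q+u_1u_2=(b+S_1S_2)+(c_1+S_2)x_1^q+(c_2+S_1)x_2^q+x_1^qx_2^q\]
is a $q$th power in $B$. So
\[A=K\otimes_kE\cong L[u_1,u_2,z]/(u_1^2,\,u_2^2,\,z^q-u_1u_2).\]
Since $z^{2q-1}\neq0$, the Loewy length is at least $2q$. Also $u_1\m_A^{q+1}=0$. If $A$ were rigid we would get $u_1\in\m_A^{q-1}\subseteq\m_A^2$, which is false.
\end{example}

\begin{example}[Type $(e+1,e,1)$, $e\geq3$]\label{ex:D}
Let $k=\F_2(a,b,c,b_0,b_1,b_2)$. Define $K=k(x,y,w)$ by
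\[x^{2q}=a,\qquad y^q=b+cx^q,\qquad w^2=b_0+b_1X+b_2X^2,\qquad\text{where }X=x^{q/4}.\]
Let $E$ be the rational function field $\F_2(S,\lambda,\eta,\beta_0,\beta_1,\beta_2)$, where
\begin{gather*}
S^4=a,\qquad\lambda^2=c+S,\qquad\eta^2=b+cS^2,\\
\beta_0^2=b_0+\eta+\lambda S,\qquad\beta_1^2=b_1+S,\qquad\beta_2^2=b_2+\lambda.
\end{gather*}
The ring $B=k(x)\otimes_kE$ has length $4$, and its maximal ideal is generated by $u=X^2+S$. In $A=K\otimes_kE$, put $v=y^{q/2}+\eta+(\lambda+X)u$. Then
\[v^2=cu^2+(c+u)u^2=u^3,\qquad w^2+v=y^{q/2}+X^3+\beta_0^2+\beta_1^2X+\beta_2^2X^2.\]
As $q\geq8$, the last element equals $\theta^2$ for some $\theta\in B[y]$. So $z=w+\theta$ satisfies $z^2=v$ and $z^4=u^3$. Comparing ranks over $B$, we find that
\[A=A'[y]\big/\bigl(y^{q/2}+z^2+\eta+(\lambda+X)u\bigr),\qquad A'=B[z]/(z^4-u^3).\]
The element $\eta$ is not a square in the residue field $E(S^{2/q})$ of $A'$, so $A$ is inert over $A'$. By Lemmas~\ref{lem:hilb} and~\ref{lem:cusp}, $A$ is not rigid.
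\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Here $p$ is arbitrary. By \eqref{eq:reduce} and the sentences following it, we may work with purely inseparable extensions $K/k$ of type $\mathbf e$.

If all parts are equal, then $K/k$ is modular and hence absolutely rigid. Let $p=2$. By \eqref{eq:type}, the type of $kK^2/k$ is obtained by subtracting $1$ from each part of $\mathbf e$. So the types $(e^m,1^l)$ and $(3,2^m,1^l)$ are covered by Proposition~\ref{prop:sqrt}(i) and (iii). The type $(e+1,e^m)$ is covered by Proposition~\ref{prop:almost}.

For the converse, note first that parts can be added to a counterexample. For an indeterminate $T$, the type of $K(T^{1/p^e})/k(T)$ is that of $K/k$ with an extra part $e$, and $K(T^{1/p^e})\otimes_{k(T)}E(T)$ is inert over $K\otimes_kE$. For odd $p$, Example~\ref{ex:A} and Theorem~\ref{thm:odd} therefore deal with every partition having two different parts.

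Let $p=2$, and suppose that $\mathbf e$ is not in the list. Its parts greater than $1$ are not all equal. If two of them differ by at least $2$, use Example~\ref{ex:B}. Otherwise they take two values $e+1$ and $e$, with $e\geq2$. If $e+1$ is repeated, use Example~\ref{ex:C}. If it is not, then $\mathbf e=(e+1,e^m,1^l)$ with $l,m\geq1$ and $e\geq3$, and we use Example~\ref{ex:D}.

Finally, $\dim V$ is divisible by $p^{\sum e_i}$. Every partition with $\sum e_i\leq2$ is listed when $p$ is odd, and every partition with $\sum e_i\leq5$ is listed when $p=2$. The partitions $(2,1)$ and $(4,2)$ respectively are not listed, and the corresponding modules $V=K$ have dimensions $p^3$ and $64$.
\end{proof}

\subsection{Systems of quadrics}

Keep the notation of Theorem~\ref{thm:quadrics}, and put $N=n+l$. Let $\rho$ be least with $2^\rho\geq N$, and put $m=4^{\rho+1}$, so that $m<16N^2$. Choose $N$ distinct subsets of $\{4,4^2,\dots,4^\rho\}$, and let $\mu_1,\dots,\mu_N$ be their sums. These are distinct integers less than $m$. Let
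\[k=k_0(a,\,c_1,\dots,c_n,\,b_1,\dots,b_N,\,b'_1,\dots,b'_N)\]
be a rational function field, and put $c_{n+i}=Q_i(c_1,\dots,c_n)$ for $1\leq i\leq l$. Define $K=k(x,y)$ by
\[x^{4m}=a,\qquad y^4=g(x):=\sum_{j=1}^Nx^{\mu_j}\bigl(b_j+b'_jx^m+c_jx^{2m}\bigr).\]
The coefficient of $db_1$ in $dg\in\Omega_{k(x)}$ is non-zero. Hence $[K:k]=16m<256N^2$.

Say that a power $\delta$ of $2$ is a \emph{digit} of an integer if it occurs in the binary expansion. The exponents of $x$ in $g$ are multiples of $4$, and they have two further properties:
\begin{enumerate}
\item[(a)] no exponent has both $\delta$ and $2\delta$ as digits;
\item[(b)] if $\delta$ is a digit of one exponent and $2\delta$ is a digit of another, then $\delta=m$.
\end{enumerate}

Let $E/k$ be any extension. Let $r$ be the largest divisor of $4m$ such that $a=S^r$ for some $S\in E$. Put $\delta=4m/r$ and $u=x^\delta+S\in E[x]$. If $\delta>1$ then $S\notin E^2$. So $B=k(x)\otimes_kE=E[x]/(u^r)$ is local of length $r$, with maximal ideal $uB$.

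\begin{lemma}\label{lem:contact}
The ring $K\otimes_kE$ fails to be rigid if and only if $r\geq4$ and
\begin{equation}\label{eq:contact}
g\equiv\theta^4+wu^3\pmod{u^4}
\end{equation}
for some $\theta,w\in E[x]$ with $w\neq0$ and $\deg w<\delta$.
\end{lemma}

\begin{proof}
Let $q\in\{1,2,4\}$ be maximal such that the residue of $g$ is a $q$th power in $B/uB$. Write $g=\theta^q+h$ with $h\in uB$, and put $z=y^{4/q}+\theta$. Then
\[K\otimes_kE=A'[y]/(y^{4/q}+\theta+z),\qquad A'=B[z]/(z^q-h).\]
By maximality of $q$, this ring is inert over $A'$. As $r$ is a power of $2$, Lemma~\ref{lem:cusp} shows that $A'$ fails to be rigid exactly when $q=4$ and $s=3$. This is the stated condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadrics}]
Write $Q_i(\,\cdot\,,\cdot\,)$ for the polar form of $Q_i$, evaluated on the first $n$ coordinates of its arguments. We evaluate $Q_i$ itself in the same way.

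Suppose that $K\otimes_kE$ is not rigid, so that \eqref{eq:contact} holds. We have $u^4=x^{4\delta}+S^4$. If $\delta=1$, then $g$ and $\theta^4$ are congruent to constants, which forces $w=0$. So $\delta>1$ and $S\notin E^2$. In particular $1,S,S^2$ are linearly independent over $E^4$.

Write $w=\sum_{i<\delta}w_ix^i$, and write the remainder of $g$ modulo $u^4$ as
\[\sum_{0\leq i<\delta}\ \sum_{0\leq j\leq3}g_{ij}\,x^{i+j\delta}.\]
Taking this remainder reduces exponents modulo $4\delta$, so it does not affect the digits $\delta$ and $2\delta$. The remainder of $\theta^4$ has coefficients in $E^4$. Thus \eqref{eq:contact} gives
\begin{equation}\label{eq:coeffs}
g_{ij}+w_iS^{3-j}\in E^4\qquad\text{for all }i,j.
\end{equation}
By (a) we have $g_{i3}=0$, so every $w_i$ lies in $E^4$. Whenever $w_i\neq0$, it follows that $g_{i1}$ and $g_{i2}$ are both non-zero. By (b), $\delta=m$.

So $g$ is its own remainder, and $g_{i2}$ equals $c_j$ if $i=\mu_j$ and $0$ otherwise. Put $\lambda_j=w_{\mu_j}$. The $\lambda_j$ are not all zero, and \eqref{eq:coeffs} gives $c_j=\gamma_j+\lambda_jS$ with $\gamma_j,\lambda_j\in E^4$. Hence
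\[\gamma_{n+i}+\lambda_{n+i}S=c_{n+i}=Q_i(\gamma)+Q_i(\gamma,\lambda)\,S+Q_i(\lambda)\,S^2.\]
Since $k_0\subseteq E^4$, we may compare coefficients. This gives $Q_i(\lambda)=0$ and $\lambda_{n+i}=Q_i(\gamma,\lambda)$. The second equation shows that $(\lambda_1,\dots,\lambda_n)\neq0$. So the $Q_i$ have a non-trivial common zero over $E$, and therefore over $k_0$.

Conversely, let $(\lambda_1,\dots,\lambda_n)\in k_0^n$ be a non-trivial common zero. Put $S=a^{1/4}$, and define
\[\gamma_j=c_j+\lambda_jS\ \ (j\leq n),\qquad\gamma_{n+i}=Q_i(\gamma),\qquad\lambda_{n+i}=Q_i(\gamma,\lambda).\]
Then $c_j=\gamma_j+\lambda_jS$ for all $j\leq N$. Put $\beta_j=b_j+\lambda_jS^3$ and $\beta'_j=b'_j+\lambda_jS^2$. The field $k(S)$ is the rational function field over $k_0$ in $S$, $\gamma_1,\dots,\gamma_n$, the $\beta_j$ and the $\beta_j'$. Let $E$ be obtained by adjoining fourth roots of all these variables except $S$. Then $S\notin E^2$, so $r=4$ and $u=x^m+S$. Also every $\gamma_j$ and $\lambda_j$ lies in $E^4$. With $w=\sum\lambda_jx^{\mu_j}\neq0$, the polynomial
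\[g+wu^3=\sum_jx^{\mu_j}\bigl(\beta_j+\beta'_jx^m+\gamma_jx^{2m}+\lambda_jx^{3m}\bigr)\]
is a fourth power in $E[x]$. By Lemma~\ref{lem:contact}, $K\otimes_kE$ is not rigid. The theorem now follows from \eqref{eq:reduce}.
\end{proof}

\end{document}
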